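# A short proof of the Lakshtanov–Vainberg lower bound for real interior transmission eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lakshtanov and Vainberg bounded the number of real interior transmission eigenvalues from below by a difference of two Dirichlet counting functions. Their proof follows the eigenvalues of a meromorphic family of Dirichlet-to-Neumann operators through its poles. We prove the same inequality, with the same constants, using one Schur complement, the min–max principle and the intermediate value theorem. No poles occur.

## 1. The theorem

Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outward unit normal $\nu$. Let $\mathcal V\subset\mathcal O$ be a compact obstacle with smooth boundary, possibly empty. Let $A$ be a smooth real symmetric positive definite matrix function on $\overline{\mathcal O}$, and let $n>0$ be a smooth function there.

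A number $t$ is an *interior transmission eigenvalue* (ITE) if the problem

$$
\begin{gathered}
-\Delta u=tu\ \text{ in }\mathcal O,\qquad -\nabla\cdot A\nabla v=tnv\ \text{ in }\mathcal O\setminus\mathcal V,\\
u=v,\quad \nu\cdot\nabla u=\nu\cdot A\nabla v\ \text{ on }\Gamma,\qquad v=0\ \text{ on }\partial\mathcal V
\end{gathered}\tag{1}
$$

has a nonzero solution $(u,v)\in H^2\times H^2$. Its multiplicity is the dimension of the solution space. Counting with multiplicity, let

- $N_T(\lambda)$ be the number of ITEs in $[0,\lambda]$;
- $N(\lambda)$ be the number of Dirichlet eigenvalues $\le\lambda$ of $-\Delta$ in $\mathcal O$;
- $N_A(\lambda)$ be the number of Dirichlet eigenvalues $\le\lambda$ of $-n^{-1}\nabla\cdot A\nabla$ in $\mathcal O\setminus\mathcal V$.

For $x\in\Gamma$ put

$$
p_A(x,\xi)=\big((A\nu\cdot\nu)(A\xi\cdot\xi)-(A\nu\cdot\xi)^2\big)^{1/2}.
$$

We assume that, for a constant $\sigma\in\{1,-1\}$,

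$$
\sigma\big(|\xi|-p_A(x,\xi)\big)>0\quad\text{for all }x\in\Gamma\text{ and all }\xi\ne0\text{ tangent to }\Gamma\text{ at }x.\tag{E}
$$

This is the ellipticity hypothesis of [1], together with the definition of $\sigma$ given there. Indeed, the determinant conditions of [1, Theorem 3.1] for $d=2,3$ say exactly that the quadratic form $|\xi|^2-p_A^2$ is definite on each tangent space. As in [1], its sign $\sigma$ is a single constant, which is automatic if $\Gamma$ is connected.

Let $F$ and $F_A$ be the Dirichlet-to-Neumann maps on $\Gamma$ of the two equations in (1) at $t=0$. For $F_A$ one takes the conormal derivative and imposes $v=0$ on $\partial\mathcal V$. Let $\kappa$ be the number of negative eigenvalues of

$$
B=\sigma(F-F_A).
$$

This number is called $n^-(0)$ in [1].

**Theorem** (Lakshtanov–Vainberg [1, Theorem 1.1]). *Under (E), $\kappa$ is finite and*

$$
N_T(\lambda)\ \ge\ \sigma\big(N(\lambda)-N_A(\lambda)\big)-\kappa\qquad\text{for every }\lambda>0.
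$$

In [1] the set of ITEs is also assumed to be discrete. We do not use this, and allow $N_T(\lambda)=\infty$. Inserting Weyl's law for $N$ and $N_A$ gives the lower bound of order $\lambda^{d/2}$ in [1, Theorem 1.2].

### Previous proofs

The proof in [1] develops an idea of Friedlander [6]. It counts the negative eigenvalues of the difference of the two Dirichlet-to-Neumann maps as the spectral parameter varies. This family has poles at the Dirichlet eigenvalues of both media. The proof therefore needs:

1. a description of ITEs and their multiplicities at the poles;
2. analytic perturbation theory, to continue the eigenvalue branches through the poles;
3. the sign and rank of each residue, obtained from an expansion of the Green function and uniqueness for the Cauchy problem;
4. a signature estimate, and a separate count of "singular" ITEs, at common poles;
5. a balance of the branches passing through $0$ and through $-\infty$.

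The simplest version I know is in [2], written for the isotropic problem. It replaces the Green function expansion by Friedlander's monotonicity formula and keeps the five steps. The later papers [3, 4, 5] use the same scheme.

Min–max arguments for the existence of real ITEs go back to Päivärinta and Sylvester [7], Cakoni, Gintides and Haddar [8], and Cakoni and Kirsch [9]. Those papers impose sign conditions on the contrast throughout the domain and do not give the theorem above. See [10] for a recent survey.

### What is new

The contribution is the proof in Section 3, which needs none of the five steps. Passing to Dirichlet-to-Neumann maps amounts to eliminating all Dirichlet modes of both media, and each eliminated mode produces a pole. We fix $\lambda$ and eliminate *only the modes of one medium with eigenvalues above $\lambda$*. What remains is a norm-continuous family of operators of the form "identity plus compact" on all of $[0,\lambda]$. The two counting functions then appear as dimensions of explicit subspaces. Multiple eigenvalues, common Dirichlet eigenvalues and eigenvalues at the endpoints need no separate treatment.

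The tools are classical. The weak formulation is that of Bonnet-Ben Dhia, Chesnel and Haddar [11]. Eliminating a negative definite block is the linear case of saddle point reduction [12]. The final continuity argument is of the kind used in [7, 8]. No result of [1–5] is used.

## 2. Weak formulation

We work with real functions, since $t$ and the coefficients are real. For a symmetric bilinear form $a$ we write $a[u]=a(u,u)$.

Denote the two media $(\mathcal O,I,1)$ and $(\mathcal O\setminus\mathcal V,A,n)$ by $(\Omega_j,A_j,n_j)$, $j=1,2$. Take them in this order if $\sigma=1$, and in the opposite order if $\sigma=-1$. With the corresponding notation $p_j,F_j,N_j$, we have $p_1>p_2$ and $B=F_1-F_2$. We must prove

$$
N_T(\lambda)\ge N_1(\lambda)-N_2(\lambda)-\kappa.\tag{2}
$$

Let

$$
X=\{(u_1,u_2)\in H^1(\Omega_1)\times H^1(\Omega_2):\ u_1=u_2\text{ on }\Gamma,\ \ u_j=0\text{ on }\partial\Omega_j\setminus\Gamma\}.
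$$

On $X$ define

$$
a_j[u_j]=\int_{\Omega_j}A_j\nabla u_j\cdot\nabla u_j,\qquad b_j[u_j]=\int_{\Omega_j}n_ju_j^2,\qquad b[u]=b_1[u_1]-b_2[u_2],
$$

$$
q_t[u]=a_1[u_1]-a_2[u_2]-t\,b[u].
$$

The form $b$ is compact on $X$ by Rellich's theorem. By Green's formula, the space of weak solutions of (1) is

$$
\ker q_t=\{u\in X:\ q_t(u,\varphi)=0\text{ for all }\varphi\in X\}.
$$

Put $D_1=H_0^1(\Omega_1)\times\{0\}$ and $D_2=\{0\}\times H_0^1(\Omega_2)$, and identify $D_j$ with $H^1_0(\Omega_j)$. Let $\mathcal H$ consist of the pairs $h\in X$ with $\nabla\cdot A_j\nabla h_j=0$ for $j=1,2$. Since the Dirichlet problem is well posed, the trace $h\mapsto f=h_1|_\Gamma$ is an isomorphism of $\mathcal H$ onto $H^{1/2}(\Gamma)$, and

$$
X=\mathcal H\oplus D_1\oplus D_2,\qquad q_0[h+w_1+w_2]=\langle Bf,f\rangle+a_1[w_1]-a_2[w_2].\tag{3}
$$

Ellipticity enters only through its two usual consequences, Gårding's inequality and regularity.

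**Lemma.** (a) *There are $c,C_0>0$ such that, for all $f\in H^{1/2}(\Gamma)$,*

$$
\langle Bf,f\rangle+C_0\|f\|_{L^2(\Gamma)}^2\ge c\|f\|_{H^{1/2}(\Gamma)}^2 .
$$

(b) *Let $t,\beta\in\mathbb R$ and $u\in X$. If $q_t(u,\varphi)=\beta\int_\Gamma u_1\varphi_1$ for all $\varphi\in X$, then $u\in H^2\times H^2$.*

*Proof.* We use two textbook facts; see [13, Ch. 7] and [14, Chs. 7, 8, 11].

- $F_j$ is a classical pseudodifferential operator of order one with principal symbol $p_j$.
- On a closed manifold, a classical operator $B$ of order one with positive principal symbol satisfies the inequality in (a), and $Bf\in H^{1/2}$ implies $f\in H^{3/2}$.

Since $p_1-p_2>0$, this gives (a). For (b), write $u=h+w_1+w_2$ as in (3). Testing with $D_j$ gives $-\nabla\cdot A_j\nabla w_j=tn_ju_j\in L^2$, so $w_j\in H^2$. Green's formula then gives

$$
Bf=\beta f-\nu\cdot A_1\nabla w_1+\nu\cdot A_2\nabla w_2\in H^{1/2}(\Gamma).
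$$

Hence $f\in H^{3/2}(\Gamma)$ and $h\in H^2\times H^2$. ∎

The Appendix gives a second proof, without pseudodifferential operators.

Part (b) with $\beta=0$ shows that

$$
N_T(\lambda)=\sum_{0\le t\le\lambda}\dim\ker q_t.\tag{4}
$$

By (a) and the compactness of $H^{1/2}(\Gamma)\subset L^2(\Gamma)$, the form $\langle Bf,f\rangle$ has an orthonormal basis of eigenfunctions, with eigenvalues tending to $+\infty$. These eigenfunctions lie in $H^{3/2}(\Gamma)$ by (b) with $t=0$. Thus $\kappa<\infty$, and

$$
\langle Bf,f\rangle\ge0\ \text{ on a subspace of codimension }\kappa\text{ in }H^{1/2}(\Gamma).\tag{5}
$$

Finally, by (a) and Poincaré's inequality,

$$
\|h+w_1+w_2\|^2=\langle Bf,f\rangle+C_0\|f\|^2_{L^2(\Gamma)}+a_1[w_1]+a_2[w_2]\tag{6}
$$

defines an equivalent Hilbert norm on $X$. We use this norm, and its inner product $(\cdot,\cdot)$, from now on.

## 3. Proof of the theorem

Fix $\lambda>0$ and let $t$ range over $[0,\lambda]$. Let $E_j\subset D_j$ be the span of the Dirichlet eigenfunctions of medium $j$ with eigenvalues $\le\lambda$, so that $\dim E_j=N_j(\lambda)$. Split

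$$
X=Z\oplus Y,\qquad Z=\mathcal H\oplus D_1\oplus E_2,\qquad Y=D_2\ominus E_2 .
$$

By (3) and (6), this splitting is orthogonal both for the inner product and for $q_0$.

**Step 1: eliminate $Y$.** For $z=h+w_1+e\in Z$ and $y\in Y$ we have

$$
\begin{aligned}
q_t[z]&=\|z\|^2-\big(C_0\|f\|_{L^2(\Gamma)}^2+2a_2[e]+t\,b[z]\big)&&=:\big((I-K_t)z,z\big),\\
q_t(z,y)&=-t\,b(z,y)&&=:t\,(Mz,y),\\
q_t[y]&=-\big(a_2[y]-t\,b_2[y]\big)&&=:-(R_ty,y).
\end{aligned}
$$

The operators $K_t$ and $R_t$ are self-adjoint and affine in $t$. The operators $K_t$ and $M:Z\to Y$ are compact, by Rellich's theorem and because $\dim E_2<\infty$. Moreover, $M=0$ on $D_1$, since elements of $D_1$ and of $Y$ occupy different components of the pair.

Let $\lambda'$ be the first Dirichlet eigenvalue of medium 2 that exceeds $\lambda$. On $Y$ we have $b_2[y]\le a_2[y]/\lambda'=\|y\|^2/\lambda'$. Hence $R_t\ge(1-\lambda/\lambda')I$, and $R_t$ is invertible for every $t\in[0,\lambda]$. The Schur complement

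$$
S_t=I-K_t+t^2M^*R_t^{-1}M\ :\ Z\to Z
$$

is therefore self-adjoint and norm-continuous on $[0,\lambda]$, and $S_t-I$ is compact.

A vector $z+y$ lies in $\ker q_t$ if and only if

$$
(I-K_t)z+tM^*y=0\quad\text{and}\quad tMz=R_ty .
$$

Equivalently, $y=tR_t^{-1}Mz$ and $S_tz=0$. So $\dim\ker q_t=\dim\ker S_t$.

**Step 2: count zeros.** For $k\ge1$ let

$$
\mu_k(t)=\inf_{\substack{L\subset Z\\ \dim L=k}}\ \max_{\substack{z\in L\\ \|z\|=1}}(S_tz,z).
$$

These functions are continuous, since $|\mu_k(t)-\mu_k(t')|\le\|S_t-S_{t'}\|$. As $S_t-I$ is compact, the min–max principle says that the numbers $\mu_k(t)$ lying below $1$ are exactly the eigenvalues of $S_t$ below $1$, repeated by multiplicity. By (4) and Step 1,

$$
N_T(\lambda)=\#\{(k,t):\ k\ge1,\ 0\le t\le\lambda,\ \mu_k(t)=0\}.\tag{7}
$$

At $t=0$ we have

$$
(S_0z,z)=q_0[z]=\langle Bf,f\rangle+a_1[w_1]-a_2[e].
$$

This is nonnegative when $e=0$ and $f$ lies in the subspace (5). These conditions define a subspace of codimension $N_2(\lambda)+\kappa$ in $Z$. Hence

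$$
\mu_k(0)\ge0\qquad\text{for }k>N_2(\lambda)+\kappa .
$$

At $t=\lambda$, take $z\in E_1\subset D_1$. Then $Mz=0$, so

$$
(S_\lambda z,z)=q_\lambda[z]=a_1[z]-\lambda b_1[z]\le0 .
$$

Hence

$$
\mu_k(\lambda)\le0\qquad\text{for }k\le N_1(\lambda).
$$

By the intermediate value theorem, $\mu_k$ has a zero in $[0,\lambda]$ for every $k$ with $N_2(\lambda)+\kappa<k\le N_1(\lambda)$. By (7), this proves (2). ∎

## Appendix. The Lemma without pseudodifferential operators

This appendix is not needed by a reader who accepts the two textbook facts in Section 2. It shows that the whole proof can be carried out with basic Sobolev space theory. The comparison of the two media near $\Gamma$ is in the spirit of $T$-coercivity [11] and of the changes of variables in [15].

**Proof of (a).** Near $\Gamma$, use for medium $j$ the conormal coordinates

$$
\Phi_j(x,s)=x-sA_j(x)\nu(x),\qquad x\in\Gamma,\quad s\ge0\text{ small}.
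$$

Let $U=u\circ\Phi_j$ for a scalar function $u$. At $s=0$ the Jacobian is $A_j\nu\cdot\nu>0$, we have $\partial_sU=-A_j\nu\cdot\nabla u$, and $\nabla_\Gamma U$ is the tangential part of $\nabla u$. The Gram determinant $p_j(x,\xi)^2$ does not change when a multiple of $\nu$ is added to $\xi$. So at $s=0$,

$$
(A_j\nu\cdot\nu)(A_j\nabla u\cdot\nabla u)=|\partial_sU|^2+p_j(x,\nabla_\Gamma U)^2 .
$$

Let $\mathcal E_j[U]$ be the integral of the right side over $\Gamma\times(0,\infty)$. By continuity of the coefficients, for each $\rho>1$ there is $\delta>0$ such that

$$
\rho^{-1}a_j[u]\le\mathcal E_j[U]\le\rho\,a_j[u]
$$

whenever $u\in H^1(\Omega_j)$ is supported in $\Phi_j(\Gamma\times[0,\delta))$.

By (E) and compactness, $p_2\le\theta p_1$ for some $\theta\in(0,1)$. Choose $\rho>1$ with $\rho^3\theta<1$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $\Gamma$ and supported in $\Phi_1(\Gamma\times[0,\theta\delta))$. For $h\in\mathcal H$ put

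$$
U=(\chi h_1)\circ\Phi_1,\qquad W(x,s)=U(x,\theta s),\qquad w=W\circ\Phi_2^{-1},
$$

all extended by zero. Rescaling $s$ gives $\mathcal E_2[W]\le\theta\,\mathcal E_1[U]$. Since $w$ and $h_2$ have the same values on $\partial\Omega_2$, Dirichlet's principle gives

$$
a_2[h_2]\le a_2[w]\le\rho^2\theta\,a_1[\chi h_1]\le\rho^3\theta\,a_1[h_1]+C\|h_1\|_{L^2}^2 .
$$

Therefore

$$
\langle Bf,f\rangle=a_1[h_1]-a_2[h_2]\ge c'\|h_1\|_{H^1}^2-C'\|h_1\|_{L^2}^2,\qquad c'>0 .
$$

For each $\varepsilon>0$ we also have

$$
\|h_1\|_{L^2}^2\le\varepsilon\|h_1\|_{H^1}^2+C_\varepsilon\|f\|_{L^2(\Gamma)}^2 .
$$

Otherwise, by Rellich's theorem, a weak limit of $H^1$-normalized counterexamples would be a nonzero solution of $\nabla\cdot A_1\nabla h_1=0$ with zero boundary values. Taking $\varepsilon$ small and applying the trace theorem proves (a). ∎

**Proof of (b).** We use Nirenberg's difference quotients. Let $G$ represent the form

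$$
g(u,\varphi)=q_t(u,\varphi)-\beta\int_\Gamma u_1\varphi_1
$$

in the inner product (6), whose definition uses only (a). By (3), $G$ is a compact perturbation of $I\oplus I\oplus(-I)$. It thus has closed range and finite-dimensional kernel, so

$$
\|\psi\|\le C\big(\|G\psi\|+\|\psi\|_{L^2}\big),\qquad \psi\in X.\tag{8}
$$

Let $\zeta$ be a smooth vector field on $\overline{\mathcal O}$, tangent to $\Gamma$ and zero near $\mathcal V$. Write $u^r$ for the composition of $u$ with the time-$r$ flow of $\zeta$. This operation preserves $X$. For $|r|\le1$ we have $\|u^r-u\|_{L^2}\le C|r|\,\|u\|$, and a change of variables gives

$$
|g(u^r,\varphi)-g(u,\varphi^{-r})|\le C|r|\,\|u\|\,\|\varphi\| .
$$

If $Gu=0$, it follows that $\|G(u^r-u)\|\le C|r|\,\|u\|$. By (8), the quotients $(u^r-u)/r$ are bounded in $X$. Hence $\zeta\cdot\nabla u_j\in H^1(\Omega_j)$.

Near $\Gamma$, all second derivatives of $u_j$ except the purely normal one are therefore in $L^2$. The equation $-\nabla\cdot A_j\nabla u_j=tn_ju_j$ supplies the remaining one. Away from $\Gamma$, the usual interior and Dirichlet regularity applies. ∎
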